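\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\mathfrak e}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Large degenerate advection in any dimension]{The principal eigenvalue of a time-periodic parabolic operator under large degenerate advection: existence of the limit in any dimension}
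\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann principal eigenvalue of the time-periodic operator $\partial_t-\Delta-\alpha\nabla m\cdot\nabla+V$ as $\alpha\to\infty$. In every dimension, we prove that it has a limit if $m(x,t)$ is real-analytic, or more generally definable in $\R_{\rm an,exp}$, and satisfies a one-sided transport condition at its critical set. The critical points need not be nondegenerate or isolated: they may form moving singular varieties or plateaus. The proof rests on a uniform approximation theorem for weighted Dirichlet integrals with arbitrarily degenerate definable weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with real-analytic boundary and outer normal $\nu$. Put $\T=\R/T\mathbb Z$ and $\Sigma=\overline\Omega\times\T$. We are concerned with the eigenvalue problem
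\begin{equation}\label{main}
\begin{cases}
\partial_t\varphi-\Delta\varphi-\alpha\nabla m\cdot\nabla\varphi+V\varphi=\lambda\varphi&\text{in }\Omega\times\T,\\
\partial_\nu\varphi=0&\text{on }\partial\Omega\times\T,
\end{cases}
\end{equation}
where $m\in C^2(\Sigma)$, $V\in C(\Sigma)$, and $\alpha>0$ is the advection rate. Problem \eqref{main} has a real principal eigenvalue $\lambda(\alpha)\in[\min V,\max V]$, and no eigenvalue has smaller real part \cite{Hess}. We ask whether $\lambda(\alpha)$ converges as $\alpha\to\infty$ when the critical set of $m$ is degenerate.

\subsection{Background}
The sign of $\lambda(\alpha)$ decides whether a population that drifts along a seasonal gradient persists, and whether it can invade a competitor \cite{CC,Hess,LLPZ}. A strong drift gathers the population near the critical set of $m$. If this set consists of a few nondegenerate points, the population rests at the maxima. Otherwise it may diffuse along ridges, leak between nearby branches, or be held back by narrow passages. These effects take place on many scales at once, and it is not clear that their balance settles down as $\alpha$ grows.

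\subsection{Previous work}
For time-independent $m$ and $V$, Chen and Lou \cite{CL} proved that $\lambda(\alpha)$ tends to the least value of $V$ at the local maxima of $m$, provided that all critical points are nondegenerate. Peng and Zhou \cite{PZhou} treated plateaus in one dimension. Peng and Zhang \cite{PZhang} allowed finitely many degenerate critical points in higher dimensions, under a structural condition at those which are not maxima. Incompressible drifts and planar drifts are studied in \cite{BHN} and \cite{LLZ}. On the other hand, Bai, Xu, Zhang and Zhou \cite{BXZZ} constructed an oscillating $m\in C^1$ for which $\lambda(\alpha)$ has no limit.

In the time-periodic case, Peng and Zhao \cite{PZhao} considered monotone $m$ in one dimension. Liu, Lou, Peng and Zhou \cite{LLPZ} found the limit for $n=1$ when the critical set consists of moving points and moving intervals, and when the drift is constant in space and degenerates in time. They conjectured that their formula for isolated maxima extends to higher dimensions, and they left general degeneracies without a general theorem.

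Singular analytic potentials also occur in the theory of Langevin dynamics. Le Peutrec, Nier and Viterbo \cite{LNV} determined the exponential order of the small eigenvalues of Witten Laplacians with subanalytic potentials. Larsson \cite{Lar} obtained limits of the rescaled Dirichlet forms on suitable classes of functions. These results do not determine the eigenvalues of order one, on which \eqref{main} depends.

\subsection{Main results}
Set $\nabla^\circ m=\nabla m$ in $\Omega$ and $\nabla^\circ m=\nabla m-(\partial_\nu m)^+\nu$ on $\partial\Omega$. The \emph{critical set} of $m$ is the compact set
\[
K=\{(x,t)\in\Sigma:\ \nabla^\circ m(x,t)=0\}.
\]
A set or function is \emph{definable} if it belongs to the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM,DM}. This means that it is described by a finite formula built from analytic functions on compact cubes, $\exp$, arithmetic operations, inequalities, and quantifiers over real numbers. Functions on $\T$ are regarded as functions on $[0,T]$. Real-analytic functions on $\Sigma$ are definable, and so are piecewise polynomial functions.

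A \emph{transport field} is a family $(\xi_t)$ of vector fields on $\overline\Omega$, bounded in $W^{1,\infty}(\Omega)$, with $\xi_t\cdot\nu\ge0$ on $\partial\Omega$. No regularity in $t$ is required. Our hypothesis is the following.

\begin{itemize}
\item[\bf(H)] There are $h\in C^1(\Sigma)$, a neighborhood $U$ of $K$ and a transport field $\xi$ such that $|\nabla h|<|\nabla^\circ m|$ on $\Sigma\setminus K$, the function $h$ is definable on $U$, and
\begin{equation}\label{transport}
\nabla h=0,\qquad \partial_t(m-h)+\xi_t\cdot\nabla m\le0\qquad\text{on }U .
\end{equation}
\end{itemize}
The field $\xi$ accounts for the motion of the critical set, and $h$ for the rise and fall of the critical values.

\begin{theorem}\label{thm1}
Let $n\ge1$, and let $m\in C^2(\Sigma)$ be definable and satisfy {\rm(H)}. Then $\lim_{\alpha\to\infty}\lambda(\alpha)$ exists for every $V\in C(\Sigma)$.
\end{theorem}

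The next theorem describes the scope of (H) for analytic $m$.

\begin{theorem}\label{thm2}
Let $m$ be real-analytic.

{\rm(a)} Hypothesis {\rm(H)} holds, and hence $\lambda(\alpha)$ converges, in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $m(x,t)=M(\Phi_t(x))$, where $M$ is any analytic function on $\overline\Omega$ and $\Phi_t$ is an analytic $T$-periodic family of diffeomorphisms of $\overline\Omega$.
\item There are analytic $T$-periodic functions $c_1<\dots<c_J$ with $K\subset\bigcup_j\{m=c_j(t)\}$, and for each $j$ some transport field satisfies, near $K\cap\{m=c_j\}$,
\begin{equation}\label{transportj}
\partial_t(m-c_j)+\xi_t\cdot\nabla m\le0 .
\end{equation}
\item $m(x,t)=b(t)M(x)$ with $b>0$, and each component of the critical set of $M$, with critical value $M_j$, has one of two properties. Either $M-M_j$ does not change sign near the component, or near each of its points $M-M_j$ is weighted homogeneous in analytic coordinates in which $\Omega$ is the whole space or a coordinate half-space.
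\end{enumerate}

{\rm(b)} Let $W\subset\overline\Omega\times[0,T]$ be compact and subanalytic, and let $c(t)$ be subanalytic and $C^1$. Suppose that $m-c$ does not change sign on $W$ and vanishes on $K\cap W$. Then there is a finite set of times such that, on each compact interval avoiding it, some transport field satisfies $\partial_t(m-c)+\xi_t\cdot\nabla m\le0$ on $W$. This part does not require periodicity.
\end{theorem}

\begin{remark}
Case (i) contains every time-independent analytic $m$. By (b), near a set of local maxima, however singular, inequality \eqref{transportj} can fail only at finitely many times. It is therefore a condition of no bifurcation.
\end{remark}

\begin{remark}
Theorem \ref{thm1} also allows moving plateaus. Let $g$ be analytic, with $\{g\le0\}\subset\Omega\times\T$ and $\nabla g\ne0$ on $\{g=0\}$. Then $m=-(g^+)^3$ satisfies \eqref{transport} near $\{g\le0\}$, with $h=0$ and with $\xi=-\partial_tg\,\nabla g/|\nabla g|^2$ near $\{g=0\}$. The example in \cite{BXZZ} is independent of time, so some restriction on the oscillation of $m$ is needed in any theorem of this kind.
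\end{remark}

The main tool is an approximation theorem. Let $Y$ be a round sphere, the closure of a bounded definable Lipschitz domain, or the product of such a closure with a circle. For a weight $w$ on $Y$ write $\|u\|^2=\int u^2w$ and $\E(u)=\int|\nabla u|^2w$.

\begin{theorem}\label{thm3}
Let $(w_p)$ be a definable family of weights on $Y$, each lying between two positive constants that may depend on $p$. For every $\delta>0$ there are finitely many definable families of functions in $C(Y)\cap H^1(Y)$ whose span $E_p$ has the following property. For every $p$ and every $u\in H^1(Y)$, some $v\in E_p$ satisfies
\begin{equation}\label{approx}
\E(v)\le(1+\delta)\E(u),\qquad\|u-v\|^2\le\delta\,\E(u).
\end{equation}
\end{theorem}

The point is the uniformity in $p$: the weights may degenerate at any rate.

\subsection{Discussion}
We do not compute the limit by classifying singularities. Theorem \ref{thm3}, applied in space-time, reduces \eqref{main} to matrices of fixed size. Their entries are uniformly close to definable functions of $\alpha$, and such functions cannot oscillate. This expresses the limit as an iterated limit of matrix eigenvalues, see \eqref{formula}, but not by a closed formula like those in \cite{CL,LLPZ}.

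The problem remains open for analytic $m$ that violate (H). In particular, we do not treat maxima that split and merge, general degenerate saddles that change shape in time, or the temporal degeneracy of \cite[Theorem 1.3]{LLPZ}.

Several ideas come from elsewhere. Kurdyka and Orro \cite{KO} approximated the geodesic distance by subanalytic functions, and Theorem \ref{thm3} is an analogue for energies. A uniform Poincar\'e inequality in o-minimal structures is proved in \cite{VV}. Lemma \ref{prim} is a uniform version of asymptotic integration in Hardy fields \cite{Ros}; it replaces the exact results of \cite{CLR} on subanalytic integrands. Lemma \ref{part} uses the argument of the improved Cheeger inequality \cite{KLLOT}. Inequality \eqref{tilt} is in the spirit of Verdier's regularity condition. We also use Knothe's triangular map, Agmon's exponential weights, and Lions' elliptic regularization.

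\subsection{Organization of the paper}
Section \ref{S2} contains preliminaries. Section \ref{S3} reduces an energy on a long cylinder to that of a finite network, and Section \ref{S4} approximates functions on networks. Theorems \ref{thm3}, \ref{thm1} and \ref{thm2} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. Two lemmas are proved in the appendices.

\section{Definable functions and local modifications}\label{S2}

\subsection{Conventions}
In Sections \ref{S2}--\ref{S5} everything depends on a parameter $p$, and \emph{definable} means definable jointly in $p$ and the other variables. A number is \emph{bounded} if it has a bound independent of $p$ and of the function $u$ being approximated. This bound may depend on $\delta$ and on the given family. \emph{Absolute} constants depend only on the dimension, and the constant in $O(\delta)$ is always absolute. Radii, thresholds and cubes may be adjoined to $p$, so the constants in (O1) and (O2) below do not depend on their values.

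We write $B_s(Z)$ for the closed $s$-neighborhood of $Z$. A definable set with empty interior is called \emph{null}. The following facts are standard \cite{vdD,DM,YC}.
\begin{itemize}
\item[(O1)] Definable choice and $C^1$ cell decomposition hold, and the frontier of a definable set has smaller dimension than the set. A definable function of one variable is $C^1$ and monotone on the intervals of a partition of bounded size. Hence it has a limit at $\infty$, and the part of a definable curve inside a ball of radius $R$ has length at most $CR$.
\item[(O2)] If $Z\subset\R^d$ is null, the part of $B_s(Z)$ inside a ball of radius $R\ge s$ has measure at most $CsR^{d-1}$.
\item[(O3)] If $\phi(\tau,y)$ is definable, bounded, and continuous in $y$ for every $\tau$, then it is jointly continuous for $\tau$ outside a null set.
\end{itemize}

A set is \emph{thin} if it lies in $B_L(Z)$ with $Z$ null and $L$ bounded. Finite unions of thin sets are thin. A definable set containing no ball of radius $L$ is thin, since it lies within $L$ of its boundary.

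A \emph{weight} is a definable function that, for each $p$, lies between two positive constants on every bounded set. A \emph{tame space} is the span of boundedly many definable functions. A function depending on $u$ is \emph{tame on $F$} if its restriction to $F$ lies in a tame space independent of $u$.

\subsection{Integrals}
Integrals of definable functions need not be definable, but they nearly are. The following lemma is proved in Appendix \ref{AA}.

\begin{lemma}\label{prim}
If $f\ge0$ is definable on $\R$ and $\delta>0$, there is a definable $F$ with $|F'-f|\le\delta f$ outside a set of bounded cardinality.
\end{lemma}

\begin{cor}\label{integ}
Let $f\ge0$ be definable on $\R^k$ and let $0<\delta<1$.
\begin{enumerate}[\rm(a)]
\item There is a definable $I(p)\in[0,\infty]$ with $(1-\delta)I\le\int f\le(1+\delta)I$.
\item If $0<\int f<\infty$, there is a definable map $\Psi:(0,1)^k\to\R^k$ that sends Lebesgue measure to a measure with density at most $(1+\delta)f/\int f$.
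\end{enumerate}
\end{cor}

\begin{proof}
For $k=1$, add the increments of $F$ to obtain (a). For (b), add constants to make $F$ continuous, normalize it, and take its inverse. In general, (a) follows by Fubini's theorem. For (b), apply the case $k=1$ to a definable approximation of the first marginal, and use induction on the fibers.
\end{proof}

Combined with definable choice, part (a) lets us select definably a near-minimizer of a nonnegative integral functional in a definable family, or a nearly orthonormal basis of a tame space. It also shows that the continuous functions of finite energy in a tame space form a tame space. These functions belong to $H^1$, because they are absolutely continuous on lines. Thus, to prove Theorem \ref{thm3}, it suffices to find for each Lipschitz $u$ a function $v\in C\cap H^1$ that is tame on $Y$ and satisfies \eqref{approx}. General $u$ are then handled by density.

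\subsection{Patches}
We write $\E_U$ for the energy on $U$.

\begin{definition}
Let $F\subset U$. A \emph{$\delta$-patch on $(F,U)$} is a map $u\mapsto\tilde u=\theta u+v$ of $C\cap H^1_{\rm loc}$ into itself with the following properties. The function $\theta$ is definable and independent of $u$, with $\theta=0$ on $F$ and $\theta=1$ off $U$. The function $v$ is tame and vanishes off $U$. Finally,
\[
\E_U(\tilde u)\le(1+\delta)\E_U(u),\qquad\|\tilde u-u\|\le\delta\diam(U)\,\E_U(u)^{1/2}.
\]
\end{definition}

A patch makes $u$ tame on $F$, and preserves tameness on any definable set. Boundedly many $\delta$-patches with disjoint sets $U$ form a single $\delta$-patch, which we call a \emph{layer}. If $k\delta\le1$, the composition of $k$ layers is an $O(k\delta)$-patch on the unions of the sets $F$ and $U$.

Let $0\le\chi\le1$ be definable and supported in $U$, with $|\nabla\chi|\le C/\ell$, where $C$ is absolute and $\ell\le\diam U$. Suppose that $v$ is tame and
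\begin{equation}\label{glue}
\int\chi|\nabla v|^2w\le\int\chi|\nabla u|^2w+\delta\E_U(u),\qquad\int_{\supp\chi}|u-v|^2w\le\delta^2\ell^2\E_U(u).
\end{equation}
Then $\tilde u=u+\chi(v-u)$ is an $O(\delta)$-patch on $(\{\chi=1\},U)$. This follows from $\nabla\tilde u=(1-\chi)\nabla u+\chi\nabla v+(v-u)\nabla\chi$ and convexity.

\begin{lemma}\label{cubes}
If Theorem \ref{thm3} holds for the unit cube in $\R^k$, then it holds for every $Y$ of dimension $k$.
\end{lemma}

\begin{proof}
Let $Q$ be a cube, and let $\chi$ be a cutoff equal to $1$ on $Q$ and supported in $2Q$. Apply the theorem on $2Q$, rescaled, with the weight $(\chi+\delta)w$ and a small tolerance. This gives \eqref{glue}, hence an $O(\delta)$-patch on $(Q,2Q)$.

If $Y$ has a boundary, extend $u$ to the ambient space $\R^k$ or $\R^{k-1}\times S^1$ so that $\int|\nabla u|^2\le C_Y\int_Y|\nabla u|^2$. Extend $w$ by the constant $\delta\inf_Yw/C_Y$. The energy grows at most by the factor $1+\delta$. Now cover $Y$ by small cubes in $(1+\delta)$-bi-Lipschitz definable charts, arranged in an absolute number of layers, and compose the patches.
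\end{proof}

\section{Reduction to a finite network}\label{S3}

In this section $Y$ is a cube or a connected sphere of dimension $k$, and we assume that Theorem \ref{thm3} holds for $Y$. If $Y$ is a point, all statements are trivial.

\begin{lemma}\label{part}
Let $w$ be a weight on $Y$ and $\eps>0$. There is a definable partition of $Y$ into sets $C_1,\dots,C_N$ of positive measure, with $N$ independent of $p$, such that
\[
\sum_i\int_{C_i}|u-\bar u_i|^2w\le\eps\,\E(u)\qquad\text{for all }u\in H^1(Y),
\]
where $\bar u_i$ is the $w$-average of $u$ on $C_i$.
\end{lemma}

\begin{proof}
Let $\eta>0$, and let $\psi$ be continuous with $\E(\psi)\le2$. We claim that there is a set $\Lambda\subset\R$ of bounded cardinality with $\|\dist(\psi,\Lambda)\|^2\le6\eta$.

Take the space $E'$ of Theorem \ref{thm3} with tolerance $\eta$, and let $N'>\dim E'$. Starting from $s_0=\min\psi$, choose $s_{j+1}$ so that $f_j=\min(\psi-s_j,s_{j+1}-\psi)^+$ has $\|f_j\|^2=3\eta/N'$. If $\max\psi$ is reached first, stop there. The $f_j$ have disjoint supports and total energy at most $2$. Suppose that $2N'$ of them have the prescribed norm. Then $N'$ of these have energy at most $2/N'$, and a nonzero combination $f$ of them is orthogonal to $E'$ in $L^2(w)$. This gives $\|f\|^2\le\eta\E(f)\le\frac23\|f\|^2$, which is absurd. So there are at most $2N'$ functions $f_j$, and the claim follows with $\Lambda=\{s_j\}$.

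Now take $E$ with tolerance $\eps$. Choose a definable basis $\psi_1,\dots,\psi_l$ of $E$ modulo constants, with $\frac12|c|^2\le\E(\sum c_j\psi_j)\le2|c|^2$. Apply the claim to each $\psi_j$ with $\eta=\eps/l$. At the cost of a factor $2$, the levels can be chosen definably. Partition $Y$ according to the nearest level of each $\psi_j$. Every $v\in E$ is then within $O(\eps)\E(v)$, in squared norm, of a step function. By \eqref{approx} the same is true of every $u$. Finally absorb the null pieces, and subdivide to make $N$ constant.
\end{proof}

A \emph{Markov form} on $\R^N$ is a form $q(z)=\sum_{i<j}g_{ij}(z_i-z_j)^2$ with $g_{ij}\ge0$.

\begin{lemma}\label{tree}
For each Markov form there is a basis $\one,\one_{I_1},\dots,\one_{I_{N-1}}$ of indicator vectors such that $z=c_0\one+\sum_ec_e\one_{I_e}$ implies $\sum_ec_e^2\,q(\one_{I_e})\le N^2q(z)$.
\end{lemma}

\begin{proof}
Take a spanning tree of the complete graph with maximal total weight. For each edge $e=\{i,j\}$ of the tree, let $I_e$ be one of the two components left when $e$ is removed. Then $|c_e|=|z_i-z_j|$. By maximality, no edge leaving $I_e$ is heavier than $e$. Hence $q(\one_{I_e})\le N^2g_{ij}$.
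\end{proof}

A \emph{network} on $\R^d$ consists of weights $a_1,\dots,a_N$ and definable functions $g_{ij}\ge0$ that are locally bounded for each $p$. Its energy density is
\[
\n_z(\tau)=\sum_ia_i|\nabla z_i|^2+\sum_{i<j}g_{ij}(z_i-z_j)^2,\qquad z:\R^d\to\R^N.
\]
For a weight $W(\tau,y)$ on $\R^d\times Y$, put $\e_u(\tau)=\int_Y(|\nabla_\tau u|^2+|\nabla_yu|^2)W\,dy$. Below, $\|\cdot\|$ is the norm of $L^2(Y,W(\tau,\cdot))$.

\begin{prop}\label{fib}
For every $\delta>0$ there are a network and a closed thin set $\Theta\subset\R^d$ with the following property. Outside $\Theta$ there are linear maps $u(\tau,\cdot)\mapsto z(\tau)\in\R^N$ and $\zeta\mapsto\bL\zeta=\sum_i\phi_i(\tau,y)\zeta_i(\tau)$, with $\phi_i$ definable. They preserve the class $C\cap H^1_{\rm loc}$, and for almost every $\tau\notin\Theta$,
\begin{gather}
\n_z\le(1+\delta)\e_u,\qquad\e_{\bL\zeta}\le(1+\delta)\n_\zeta,\label{fib1}\\
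\|u-\bL z\|^2\le\delta^2\e_u,\qquad\|\bL\zeta\|^2\le2\sum_ia_i\zeta_i^2.\label{fib2}
\end{gather}
\end{prop}

\begin{proof}
We may assume that $\delta$ is small, and it suffices to prove \eqref{fib1} with $O(\delta)$ in place of $\delta$. Apply Lemma \ref{part} to $W(\tau,\cdot)$ with tolerance $\delta^4$, treating $\tau$ as a parameter. Let $m_i(\tau)$ be the mass of $C_i(\tau)$. We identify vectors in $\R^N$ with step functions. Below, $\delta'$ is small in terms of $\delta$ and $N$, and $\eps$ is smaller still.

\smallskip\noindent{\bf Step 1: the network and the map $\bL$.}
Put $\theta=\delta^{-3}$ and
\[
J(v,z)=\|\nabla_yv\|^2+\theta\|v-z\|^2,\qquad q(z)=\min_vJ(v,z).
\]
The minimizer is $\ell z=\theta(A+\theta)^{-1}z$, where $A$ is the weighted Neumann Laplacian on $Y$. Thus
\[
\|\ell z\|\le\|z\|,\qquad q(z)\le\theta\|z\|^2,\qquad J(v,z)=q(z)+J(v-\ell z,0).
\]
The form $q$ is Markov, since $(A+\theta)^{-1}$ preserves positivity and $q(\one)=0$.

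By Theorem \ref{thm3} applied to $\ell z$, the minimum of $J(\cdot,z)$ over a suitable tame space is arbitrarily close to $q(z)$ in ratio. By Corollary \ref{integ} we can therefore choose definable $a_i$ and $g_{ij}\ge0$ such that $a_i$ and $\sum g_{ij}(z_i-z_j)^2$ are within a factor $1+\delta'$ of $m_i$ and $q(z)$.

Take the sets $I_e$ of Lemma \ref{tree} for these $g_{ij}$, and put $q_e=q(\one_{I_e})$. Choose definable continuous near-minimizers $v_e$ of $J(\cdot,\one_{I_e})$. Let $\phi^e$ be the truncation to $[0,1]$ of $(v_e-\eta)/(1-2\eta)$, with $\eta$ small. We may arrange that
\begin{equation}\label{phie}
J(\phi^e,\one_{I_e})\le(1+\delta')q_e,\qquad\int_{\{0<\phi^e<1\}}W\le\eta^{-2}\|v_e-\one_{I_e}\|^2\le Cq_e .
\end{equation}
Define $\bL z=c_0+\sum_ec_e\phi^e$. By Lemma \ref{tree}, $J(\bL z-\ell z,0)\le2N^3\delta'q(z)\le\delta^2q(z)$. Hence
\begin{equation}\label{lift}
J(\bL z,z)\le(1+\delta^2)q(z),\qquad\|\bL z\|\le(1+\delta)\|z\|.
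\end{equation}
Outside a null set of $\tau$, the tree is locally constant and, by (O3), the $\phi^e$ are jointly continuous.

\smallskip\noindent{\bf Step 2: the functions $\phi^e$ vary slowly in $\tau$.}
We claim that, for $\tau$ outside a thin set,
\begin{equation}\label{tilt}
|\partial_{\tau_j}\phi^e|\le\eps(|\nabla_y\phi^e|+1)
\end{equation}
at every point $(\tau,y)$ near which $\phi^e$ is $C^1$.

Suppose that \eqref{tilt} fails at some such point over each $\tau(s)$ in a segment of length $L$ parallel to the $j$th axis. Choose these points $(\tau(s),y(s))$ definably. Wherever $|y'|\le\eps$, the derivative of $\phi^e(\tau(s),y(s))$ has modulus at least $\eps$. By (O1), both $y(s)$ and $\phi^e(\tau(s),y(s))$ have variation at most $C$. Hence $L\le2C/\eps$. So the exceptional set contains no large ball, and the claim follows.

By \eqref{phie} and \eqref{tilt}, $\|\nabla_\tau\phi^e\|^2\le C\eps^2q_e$. Now
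\[
\partial_{\tau_j}\bL\zeta=\bL\partial_{\tau_j}\zeta+\sum_ec_e(\zeta)\,\partial_{\tau_j}\phi^e,
\]
and the last sum has squared norm at most $C\eps^2q(\zeta)$ by Lemma \ref{tree}. Together with \eqref{lift}, this proves the second inequalities in \eqref{fib1} and \eqref{fib2}.

\smallskip\noindent{\bf Step 3: the map $u\mapsto z$.}
Fix $i$. Let $\Psi(\tau,\cdot):(0,1)^k\to Y$ be given by Corollary \ref{integ}(b) for the measure $\one_{C_i}W\,dy$, with tolerance $\delta'$. On the sphere we use a stereographic chart. Let $B$ be the set of $(\tau,s)$ near which $\Psi$ is not $C^1$, or at which $|\nabla_\tau\Psi|>\eps$. By (O1), $\Psi$ has bounded variation on lines. So for almost every $s$ the section $\{\tau:(\tau,s)\in B\}$ lies within a bounded distance $L_0$ of a null set.

For $0<\kappa<\frac12$ and $L_1=1/(\kappa\eps)$, define
\[
D(\tau,s)=\inf_{(\tau',s')\in B}\Big(|s-s'|+\frac{|\tau-\tau'|}{L_1}\Big),\qquad\psi=\min\{1,(D/\kappa-1)^+\}.
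\]
Then $\psi$ vanishes near $B$, and $|\nabla_\tau\psi|\le\eps$. Let $B^\tau$ be the set of $s'$ such that $(\tau',s')\in B$ for some $|\tau'-\tau|\le L_1$. We have $\psi(\tau,\cdot)=1$ outside the $2\kappa$-neighborhood of $B^\tau$. By (O2), this neighborhood has measure at most $|B^\tau|+C\kappa$ in $(0,1)^k$. Fix $\kappa$ with $C\kappa\le\delta'$.

By (O2) and Fubini's theorem, the average of $|B^\tau|$ over any ball of large radius $R$ is at most $C(L_0+L_1)/R$. Replace $|B^\tau|$ by a definable function within a factor $2$ of it. The set where this function exceeds $\delta'$ contains no large ball, so it is thin. Outside it we have $\int\psi\,ds\ge1-3\delta'$, and we put
\[
\omega=\psi\Big/\int\psi\,ds,\qquad z_i(\tau)=\int u(\tau,\Psi(\tau,s))\,\omega(\tau,s)\,ds .
\]
This is the average of $u$ for a probability measure with density at most $(1+O(\delta'))\one_{C_i}W/m_i$. Hence $\|u-z\|^2\le O(\delta^4)\|\nabla_yu\|^2$, and
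\[
q(z)\le J(u,z)\le(1+O(\delta))\|\nabla_yu\|^2 .
\]
With \eqref{lift} this gives $\|u-\bL z\|^2\le O(\delta^3)\|\nabla_yu\|^2$, and so the first inequality in \eqref{fib2}.

Since $\int\nabla_\tau\omega\,ds=0$, we have for smooth $u$, and then by approximation for all $u$,
\[
\nabla z_i=\int\big(\nabla_\tau u+(\nabla_\tau\Psi)^{\!\top}\nabla_yu\big)\,\omega\,ds+\int(u-z_i)\nabla_\tau\omega\,ds .
\]
Therefore
\[
a_i|\nabla z_i|^2\le(1+\delta)\int_{C_i}|\nabla_\tau u|^2W+C\eps^2\int_{C_i}\big(|\nabla_yu|^2+|u-z_i|^2\big)W,
\]
with $C$ independent of $\eps$. Summing over $i$ proves the first inequality in \eqref{fib1}.
\end{proof}

\section{Approximation on networks}\label{S4}

The following lemma, proved in Appendix \ref{AB}, decouples a network into scalar problems.

\begin{lemma}\label{dec}
Given $N$ and $\delta$, there is a finite set of invertible $N\times N$ matrices with the following property. For any $a_i>0$ and $g_{ij}\ge0$, one of these matrices $P$ satisfies, for $z=P\omega$ and all $\omega\in\R^N$,
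\[
\sum_ia_iz_i^2\approx\sum_l\mu_l\omega_l^2,\qquad\sum_{i<j}g_{ij}(z_i-z_j)^2\approx\sum_l\gamma_l\omega_l^2 .
\]
Here $\approx$ means equality within a factor $1+\delta$, and $\mu_l,\gamma_l$ are the values of the two forms on the $l$th column of $P$.
\end{lemma}

Thus $\R^d$ splits into boundedly many definable sets, on each of which $\n_z$ is within a factor $1+\delta$ of a sum of scalar densities $\mu|\nabla\omega|^2+\gamma\omega^2$.

For a unit cube $Q\subset\R^d$, put $Q^*=30\sqrt d\,Q$. Let $\chi_Q$ be a translate of a fixed definable Lipschitz cutoff that equals $1$ on $Q$ and is supported in $2Q$.

\begin{lemma}\label{netcube}
Given a network and $\delta>0$, there is a null set $Z$ with the following property. If $Q^*\cap Z=\emptyset$, then for every $z\in H^1(Q^*;\R^N)$ there is a polynomial map $\zeta$ of bounded degree with
\[
\int\chi_Q\n_\zeta\le\int\chi_Q\n_z+\delta\int_{Q^*}\n_z,\qquad\int_{2Q}\sum_ia_i(z_i-\zeta_i)^2\le\delta^2\int_{Q^*}\n_z .
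\]
\end{lemma}

\begin{proof}
Let $M$ be large in terms of $\delta$. Let $Z$ be the union of the boundaries of a definable partition, chosen so that on $Q^*$ the matrix $P$ is constant, each $\mu$ is $C^1$, and each scalar problem satisfies:
\begin{itemize}
\item either $\gamma\ge\delta^{-2}\mu$ throughout, or $\gamma\le\delta^{-2}\mu$ throughout;
\item either $|\nabla\log\mu|\le M$ throughout, or $|\nabla\log\mu|\ge M$ throughout and its direction is within $\frac1{10}$ of a fixed unit vector $e$.
\end{itemize}
It suffices to treat one scalar problem, with errors $O(\delta)$ and $O(\delta^2)$. Put $S=\int_{Q^*}(\mu|\nabla\omega|^2+\gamma\omega^2)$. If $\gamma\ge\delta^{-2}\mu$, take $\zeta=0$. Otherwise it is enough to arrange that
\begin{equation}\label{scalar}
\int\chi_Q\mu|\nabla\zeta|^2\le\int\chi_Q\mu|\nabla\omega|^2+O(\delta)S,\qquad\int_{2Q}\mu(\omega-\zeta)^2\le\delta^4S,
\end{equation}
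because the second inequality changes $\int\chi_Q\gamma\omega^2$ by at most $3\delta S$.

Suppose that $|\nabla\log\mu|\le M$. After translation and normalization, the weights $(\chi_Q+\delta)\mu$ are bounded below and form a precompact subset of $C(2Q)$. Each is within a factor $1+\delta$ of one of finitely many fixed weights. For a fixed weight, let $\zeta$ be the energy projection of $\omega$ on the polynomials of degree at most $D$, with the same mean as $\omega$. This does not increase the energy. By Rellich's theorem, $\|\omega-\zeta\|_{L^2}\le o(1)\|\nabla\omega\|_{L^2}$ as $D\to\infty$. This gives \eqref{scalar}.

Suppose that $|\nabla\log\mu|\ge M$. Put $H=10\sqrt d$, and let $\zeta$ be the mean of $\omega$ over $2Q+He$. Since $\partial_e\log\mu\ge M/2$, the Cauchy--Schwarz inequality gives
\[
\mu(\tau)|\omega(\tau)-\omega(\tau+He)|^2\le\frac4M\int_0^He^{-Ms/4}(\mu|\nabla\omega|^2)(\tau+se)\,ds .
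\]
Moreover $\inf_{2Q+He}\mu\ge e^M\sup_{2Q}\mu$. The Poincar\'e inequality on $2Q+He$ now yields $\int_{2Q}\mu(\omega-\zeta)^2\le C(M^{-2}+e^{-M})S$, and \eqref{scalar} follows.
\end{proof}

On an interval there is no exceptional set, whatever its length.

\begin{lemma}\label{netline}
Consider a network on $[\sigma_0,\sigma_1]$, and let $\delta>0$. For every $z\in H^1$ there is a tame $\zeta\in H^1$ with the same end values such that
\[
\int\n_\zeta\le(1+\delta)\int\n_z,\qquad\int e^{-2(\sigma-\sigma_0)}\sum_ia_i(z_i-\zeta_i)^2\,d\sigma\le C\int\n_z,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Split the interval into boundedly many pieces on which $P$ is constant, each $a_i$ is $C^1$, and each $a_i'/a_i-1$ has one sign. We shall keep the values of $z$ at all the division points.

Consider the scalar energy $\int(\mu\omega'^2+\gamma\omega^2)$ on one piece. Its minimum for given end values is a Markov form on three nodes, namely the two ends and a node with value $0$. By Lemma \ref{tree}, as in the proof of \eqref{lift}, it suffices to find definable near-minimizers for the end values $(1,0)$, $(0,1)$ and $(1,1)$.

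For these data the minimizer satisfies $0\le\omega\le1$ and $(\mu\omega')'=\gamma\omega\ge0$. So it is monotone on at most two intervals, and we can choose boundedly many nodes between which it varies by at most $\delta$. By Lemma \ref{prim}, there is a continuous definable $F$ with $|\mu F'-1|\le\delta$. Let $\hat\omega$ interpolate $\omega$ at the nodes, linearly in the variable $F$. Then
\[
\int\mu\hat\omega'^2\le(1+O(\delta))\int\mu\omega'^2,\qquad(\hat\omega-\delta)^+\le\omega .
\]
Hence $(\hat\omega-\delta)^+/(1-\delta)$ has the right end values, and its energy is within a factor $1+O(\delta)$ of the minimum. It belongs to a definable family whose parameters are the nodes and the nodal values. So a near-minimizer can be selected definably. This proves the first inequality.

If $|\rho'|\ge\rho>0$ on an interval, with $\rho'$ of one sign, and $f$ vanishes at both ends, then integration by parts gives $\int\rho f^2\le4\int\rho f'^2$. Apply this on each piece to $f=z_i-\zeta_i$. Take $\rho=a_i$ if $a_i'\ge a_i$, and $\rho=e^{-2(\sigma-\sigma_0)}a_i$ otherwise. This proves the second inequality.
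\end{proof}

\section{Uniform approximation: proof of Theorem \ref{thm3}}\label{S5}

We argue by induction on the dimension $n$. By Lemma \ref{cubes}, we may take $Y$ to be the unit cube. For $n=1$, divide $Y$ into intervals of length at most $\delta$, rescale each to length one, and apply Lemma \ref{netline} with $N=1$.

Let $n\ge2$, and assume the theorem in lower dimensions. Extend $u$ and $w$ to $\R^n$ as in the proof of Lemma \ref{cubes}. We shall modify $u$ until it is tame on $Y$, with relative errors $O(\delta)$.

\smallskip\noindent{\bf Step 1: patches along a set of dimension $d$.}
\emph{Let $Z\subset\R^n$ be definable, with $\dim Z\le d$ and $1\le d\le n$, and let $s>0$. There are a definable $Z'$ with $\dim Z'<d$ and a bounded $L$ with the following property. For each fixed $M\ge L$, every cube $Q_0$ of side $Ms$ carries an $O(\delta)$-patch on}
\[
\big((Q_0\cap B_s(Z))\setminus B_{Ls}(Z'),\ 2Q_0\big).
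\]

Up to a set of smaller dimension, $Z$ is the union of a bounded number $N_0$ of graphs. After permuting coordinates, each is the graph of a definable $C^1$ map $f:D\to\R^{n-d}$, with $D\subset\R^d$ open and $|\nabla f|$ bounded by an absolute constant. Put $\delta'=\delta/N_0$. Up to a null set, split $D$ into boundedly many disjoint open definable sets $D_j$ on which $|\nabla f-A_j|\le\delta'$ for a constant matrix $A_j$.

Choose a linear map $G$ such that $\tau\mapsto(G\tau,A_jG\tau)$ is an isometric embedding. Choose a linear isometry $O$ of $\R^{n-d}$ onto the orthogonal complement of its range. Set
\[
\Phi(\tau,y)=\big(sG\tau,f(sG\tau)\big)+sOy,\qquad y\in Y'=[-3,3]^{n-d}.
\]
If $sGQ^*\subset D_j$, then $\Phi/s$ is $(1+O(\delta'))$-bi-Lipschitz on $Q^*\times Y'$.

Let $\psi(y)$ be a definable Lipschitz cutoff, equal to $1$ on $[-2,2]^{n-d}$ and to $0$ on $\partial Y'$. Put $W=(\psi+\delta')\,w\circ\Phi$, and $W=1$ where $\Phi$ is undefined. Since $\dim Y'<n$, Proposition \ref{fib} applies to $W$. Use it, and then Lemma \ref{netcube}, with tolerance $\delta'^2$. The two exceptional sets lie within a bounded distance of a null set $Z_j\subset\R^d$.

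Call a unit lattice cube $Q$ \emph{good} if its distance from $Z_j$ and from the complement of $(sG)^{-1}D_j$ exceeds a large bounded number. For a good cube, form $z$ from $u\circ\Phi$, form $\zeta$ from $z$, and put $v=\bL\zeta$. This function is tame. By \eqref{fib1}, \eqref{fib2} and Lemma \ref{netcube},
\begin{gather*}
\int\chi_Q\e_v\le\int\chi_Q\e_{u\circ\Phi}+O(\delta'^2)\int_{Q^*}\e_{u\circ\Phi},\\
\int_{2Q\times Y'}|u\circ\Phi-v|^2W\le O(\delta'^4)\int_{Q^*}\e_{u\circ\Phi}.
\end{gather*}
These inequalities imply \eqref{glue} with $\chi=(\chi_Q\psi)\circ\Phi^{-1}$, $\ell=s$, and $O(\delta')$ in place of $\delta$. We obtain an $O(\delta')$-patch on $\big(\Phi(Q\times[-2,2]^{n-d}),\Phi(Q^*\times Y')\big)$.

For one graph, the sets $\Phi(Q^*\times Y')$ belonging to different $D_j$ are disjoint, since they project into different $D_j$. Those belonging to the same $D_j$ form an absolute number of layers. So all the patches form $O(N_0)$ layers. Only boundedly many of them meet $Q_0$, and they can be listed definably if the lattice is anchored near $Q_0$. Their composition is an $O(\delta)$-patch, supported in $2Q_0$ when $L$ is large.

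Let $Z'$ consist of the discarded parts of $Z$, the frontiers of the graphs over the $D_j$, and the parts of these graphs over $sGZ_j$. Then $\dim Z'<d$. Let $x$ be within $s$ of the graph point over $x'\in D_j$. If $x'$ is at distance more than $L's$ from $\partial D_j\cup sGZ_j$, with $L'$ large, then $x$ is covered by a good cube. If not, follow the segment from $x'$ to the nearest point of this set. Since $|\nabla f|$ is bounded, $x$ is within $CL's$ of $Z'$. This completes Step 1.

\smallskip\noindent{\bf Step 2: patches away from a finite set.}
\emph{There are a definable set $S$ of bounded cardinality and a bounded $M$ such that every cube $Q$ of side $r$ with $\dist(Q,S)\ge Mr$ carries an $O(\delta)$-patch on $(Q,4Q)$.}

Apply Step 1 for $d=n,n-1,\dots,1$. Start from $Z=\R^n$, and replace $(Z,s)$ by $(Z',Ls)$ each time. Choose the initial $s$ so that the final radius equals $r$. The final set consists of boundedly many points $b_j(r)$, definable in $(p,r)$. Composing the $n$ patches, we see that every cube $Q$ of side $r$ at distance more than $r$ from all the $b_j(r)$ carries an $O(\delta)$-patch on $(Q,2Q)$.

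It remains to remove the dependence of these points on $r$. Let $M_1$ be large. Split $(0,\infty)$ into boundedly many intervals on which each $b_j$ is $C^1$ and is either slow, $|b_j'|\le M_1$, or fast, $|b_j'|>M_1$. Let $S$ be the set of limits of the slow pieces at their left ends. On a slow piece, $\dist(b_j(r),S)\le M_1r$.

Let $Q$ have center $x$ and side $r$. By (O1), the curves $b_j$ have total length at most $Cr$ inside $B_{4\sqrt n\,r}(x)$, with $C$ independent of $M_1$. So the set of $r'\in[r,2r]$ for which a fast $b_j(r')$ lies in this ball has measure at most $Cr/M_1$, which is less than $r$. If $M$ is large, no slow $b_j(r')$ lies in the ball. Hence for some $r'\in[r,2r]$, which we choose definably, the concentric cube of side $r'$ carries a patch. This completes Step 2.

\smallskip\noindent{\bf Step 3: small balls around $S$.}
Put $\varkappa=\sup w/\inf w$. Choose $r_1>0$ definably, with $\varkappa r_1^2\le\delta^2$ and so that the balls $B_{2r_1}(s)$, $s\in S$, are disjoint.

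For $j\ge0$, let $A_j$ be the union of the annuli $2^{-j-1}r_1<|x-s|<2^{-j}r_1$. Inside each annulus replace $u$ by its mean over that annulus, interpolating with a cutoff across the annulus. Call the result $u_j$. The annuli are connected because $n\ge2$. So the Poincar\'e inequality gives, with $C$ absolute,
\[
\E(u_j)\le\E(u)+C\varkappa\,\E_{A_j}(u),\qquad\|u_j-u\|^2\le C\varkappa r_1^2\,\E(u).
\]
Replace $u$ by the average of the $u_j$ over $0\le j<\lceil\varkappa/\delta\rceil$. By convexity, the energy grows by a factor $1+O(\delta)$. The function moves by $O(\delta)\E(u)^{1/2}$ in norm. It is now constant on each ball $B_{r_0}(s)$, where $r_0=2^{-\varkappa/\delta-2}r_1$ is definable.

\smallskip\noindent{\bf Step 4: long shells around $S$.}
Order the points of $S$. Around $s\in S$, write $x=s+e^{-\sigma}y$ with $y\in S^{n-1}$. The energy becomes $\int\e_u\,d\sigma$ for the weight $W=e^{-(n-2)\sigma}w$ on $\R\times S^{n-1}$. Apply Proposition \ref{fib}. Its thin set lies within a bounded distance $L\ge2$ of a set $X_s$ of bounded cardinality. Add to $X_s$ the numbers $-\log\delta$, $-\log r_0$, and $-\log|s-s'|$ for $s'\in S\setminus\{s\}$.

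Consider those $\sigma$ with $\dist(\sigma,X_s)>L$ for which $r_0<e^{-\sigma}<\delta$, and for which $e^{-\sigma}<|s-s'|$ whenever $s'$ precedes $s$. They form boundedly many intervals. The corresponding shells, for all $s\in S$, are disjoint from one another and from the balls $B_{r_0}(s)$. Indeed, if $s'$ precedes $s$, the shells of $s$ lie within $e^{-L}|s-s'|$ of $s$, and the shells of $s'$ avoid that ball.

Let $I$ be such an interval, of length more than $3$. Let $I'$ be obtained by removing a unit interval at each end. Form $z$ from $u$. Let $\zeta$ be given by Lemma \ref{netline} on $I'$, and put $\zeta=z$ on $I\setminus I'$. Let $\chi(\sigma)$ be the piecewise linear cutoff equal to $1$ on $I'$ and to $0$ off $I$. Replace $u$ by
\[
u+\chi(\bL\zeta-u).
\]
The new function is tame on the shell over $I'$. By \eqref{fib1}, and by \eqref{fib2} on $I\setminus I'$, its energy over $I$ is at most $1+O(\delta)$ times the old one. The mass measure is $e^{-2\sigma}W\,d\sigma\,dy$, and $e^{-\sigma}\le\delta$ on $I$. So \eqref{fib2} and the second inequality of Lemma \ref{netline} bound the squared change in norm by $O(\delta^2)\int_I\e_u$. We make this replacement in all the shells.

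\smallskip\noindent{\bf Step 5: conclusion.}
Let $\Lambda$ be the set of radii $e^{-\sigma}$ with $\sigma\in\bigcup_sX_s$. Let $x\in Y$ and $\varrho=\dist(x,S)\in(r_0,\delta)$. Suppose that $\varrho$ is not within a large bounded factor of any element of $\Lambda$. Then every point of $S$ is either much closer than $\varrho$ to the point of $S$ nearest to $x$, or much farther than $\varrho$ from it. Let $s$ be the first of the close points. Then $x$ lies in the shell over one of the intervals $I'$ of $s$.

Hence the part of $Y$ on which $u$ is not yet tame lies in
\[
\{\dist(x,S)\ge\delta\}\cup\bigcup_{l\in\Lambda}\{l/C\le\dist(x,S)\le Cl\}.
\]
Cover this part by Whitney cubes $Q$ with side comparable to $\min\{\delta,\dist(Q,S)/M\}$ and small enough for Step 2. Boundedly many cubes suffice, so they can be chosen definably. The cubes $4Q$ form an absolute number of layers. Applying the patches of Step 2 makes $u$ tame on all of $Y$.

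Altogether the energy has grown by a factor $1+O(\delta)$, and $u$ has moved by $O(\delta)\E(u)^{1/2}$ in norm. This proves Theorem \ref{thm3}.\qed

\section{Convergence of the principal eigenvalue: proof of Theorem \ref{thm1}}\label{S6}

Let $\cL$ be the operator in \eqref{main}. Put $\rho=e^{\alpha(m-h)}$, and let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Sigma,\rho)$. In this section $\alpha\ge1$, and constants do not depend on $\alpha$. After shrinking $U$, we may assume that it is open and definable.

Choose smooth functions $\zeta,\chi,\chi_1:\Sigma\to[0,1]$ as follows. The function $\zeta$ vanishes near $K$. The functions $\chi$ and $\chi_1$ are supported in $U$, with $\chi=1$ near $\supp(1-\zeta)$ and $\chi_1=1$ on $\supp\chi$. Finally, $\partial_\nu\chi=0$ on $\partial\Omega\times\T$.

By \eqref{transport}, $\partial_t\rho\le-\xi_t\cdot\nabla\rho$ on $U$. Since $\xi_t\cdot\nu\ge0$, we have for each $t$ and each $G\ge0$ in $W^{1,1}(\Omega)$ supported in the section of $U$,
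\begin{equation}\label{onesided}
\int_\Omega G\,\partial_t\rho\le\int_\Omega\dv(G\xi_t)\,\rho .
\end{equation}

\smallskip\noindent{\bf Step 1: a uniform resolvent estimate.}
There are $c>0$ and a smooth field $X_0$, with $X_0\cdot\nu\le0$ on the boundary, such that
\[
2X_0\cdot\nabla m-|X_0|^2\ge|\nabla h|^2+c\qquad\text{on }\supp\zeta .
\]
Indeed, at a point outside $K$ the vector $\nabla^\circ m$ gives the value $|\nabla^\circ m|^2>|\nabla h|^2$. A small inward perturbation of this vector works nearby. The left side is concave in $X_0$, so a partition of unity finishes the construction.

Put $X=\zeta^2X_0$ and $\Gamma=\nabla\varphi-\frac\alpha2\varphi\nabla h$. Expanding $\|\Gamma+\frac\alpha2\varphi X\|^2\ge0$ and integrating by parts, we find
\[
\|\Gamma\|^2\ge\int\Big[\frac{\alpha^2}4\big(2X\cdot\nabla m-|X|^2\big)+\frac\alpha2\dv X\Big]\varphi^2\rho .
\]
We have $|\dv X|\le C\zeta$, and $\zeta=1$ wherever $\nabla h\ne0$. It follows that
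\begin{equation}\label{hardy}
\|\Gamma\|^2\ge\frac{\alpha^2}4\|\varphi\nabla h\|^2+\frac{c\alpha^2}8\|\zeta\varphi\|^2-C\|\varphi\|^2 .
\end{equation}

If $\partial_\nu\varphi=0$, then
\[
(\cL\varphi,\varphi)=\|\Gamma\|^2-\frac{\alpha^2}4\|\varphi\nabla h\|^2-\frac12\int\varphi^2\partial_t\rho+(V\varphi,\varphi).
\]
By \eqref{hardy}, the first two terms together are at least $c'(\|\nabla\varphi\|^2+\alpha^2\|\zeta\varphi\|^2)-C\|\varphi\|^2$. Applying \eqref{onesided} to $G=(1-\zeta)\varphi^2$ gives
\[
\int\varphi^2\partial_t\rho\le C\|\varphi\|\big(\alpha\|\zeta\varphi\|+\|\nabla\varphi\|+\|\varphi\|\big).
\]
Fix $\kappa$ large, independent of $\alpha$, and let $\cR=(\cL+\kappa)^{-1}$. Then $\varphi=\cR f$ satisfies
\begin{equation}\label{res}
\|\varphi\|+\|\nabla\varphi\|+\alpha\|\zeta\varphi\|\le C\|f\| .
\end{equation}
The operator $\cR$ is compact, and its spectral radius is $r(\cR)=1/(\lambda(\alpha)+\kappa)$.

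\smallskip\noindent{\bf Step 2: the time derivative near $K$.}
Let $u=\chi\varphi$ and $Au=-\rho^{-1}\dv(\rho\nabla u)$. Since $\nabla h=0$ on $U$, we have $\partial_\nu u=0$ and
\begin{equation}\label{loc}
\partial_tu+Au+(V+\kappa)u=\chi f+f_1,
\end{equation}
where
\[
f_1=\varphi(\partial_t\chi-\Delta\chi-\alpha\nabla m\cdot\nabla\chi)-2\nabla\chi\cdot\nabla\varphi .
\]
The function $f_1$ is supported where $\zeta=\chi_1=1$, and $\|f_1\|\le C\|f\|$ by \eqref{res}. Thus $\|\partial_tu+Au\|\le C\|f\|$. By periodicity,
\[
\|\partial_tu\|^2+\|Au\|^2=\|\partial_tu+Au\|^2+\int|\nabla u|^2\partial_t\rho .
\]
This identity is clear for smooth $u$ with $\partial_\nu u=0$, and extends to $W^{2,1}_2$ by density. By \eqref{onesided} with $G=|\nabla u|^2$, for almost every $t$,
\begin{align*}
\int_\Omega|\nabla u|^2\partial_t\rho&\le2\int_\Omega\nabla u\cdot\nabla(\xi_t\cdot\nabla u)\,\rho+C\int_\Omega|\nabla u|^2\rho\\
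&\le C\int_\Omega\big(|Au|\,|\nabla u|+|\nabla u|^2\big)\rho .
\end{align*}
Combining these estimates with \eqref{res}, we obtain
\begin{equation}\label{dt}
\|\partial_tu\|\le C\|f\| .
\end{equation}

\smallskip\noindent{\bf Step 3: elliptic regularization.}
Let $w_\alpha=\rho$ on $U$ and $w_\alpha=1$ elsewhere. This is a definable family of weights on $\Sigma$. For $0<\eps<1$, define on $H^1(\Sigma)$
\begin{align*}
|v|_\eps^2&=\int\big(\eps|\partial_tv|^2+|\nabla v|^2+v^2\big)w_\alpha,\\
\mathfrak a_\eps(v,v')&=\int\big(\eps\,\partial_tv\,\partial_tv'+\nabla v\cdot\nabla v'+\chi_1v'\partial_tv+(V+\kappa)vv'\big)w_\alpha .
\end{align*}
By \eqref{onesided} with $G=\chi_1v^2$, we have $\mathfrak a_\eps(v,v)\ge\frac12|v|_\eps^2$ if $\kappa$ was chosen large enough, independently of $\eps$. Let $\cR_\eps$ be the solution operator of $\mathfrak a_\eps$ on $L^2(\Sigma,w_\alpha)$.

Inequality \eqref{hardy}, applied to $\chi_1v$, gives $\alpha\|\zeta\chi_1v\|\le C|v|_\eps$. Hence, by \eqref{loc} and \eqref{dt},
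\begin{align*}
|\mathfrak a_\eps(u,v)-(\chi f,v)|&=|(f_1,v)+\eps(\partial_tu,\partial_tv)|\\
&\le C(\alpha^{-1}+\sqrt\eps)\,\|f\|\,|v|_\eps .
\end{align*}
So $|u-\cR_\eps(\chi f)|_\eps\le C(\alpha^{-1}+\sqrt\eps)\|f\|$. Also $\|\varphi-\chi u\|\le C\|f\|/\alpha$ by \eqref{res}. Since the two weights agree on $\supp\chi$, we conclude that
\begin{equation}\label{reg}
\|\cR-\chi\cR_\eps\chi\|\le C(\alpha^{-1}+\sqrt\eps)
\end{equation}
in the operator norm of $L^2(\Sigma,\rho)$.

\smallskip\noindent{\bf Step 4: finite matrices.}
Fix $\eps$. Norms in this step are taken with the weight $w_\alpha$. After rescaling $t$, Theorem \ref{thm3} applies to the energy $\int(\eps|\partial_tv|^2+|\nabla v|^2)w_\alpha$ on $\Sigma$. Let $E_\alpha$ be the resulting space, with tolerance $\delta$.

The function $v_0=\cR_\eps f$ minimizes $J(v)=|v|_\eps^2-2\int gv\,w_\alpha$, where
\[
g=f-\chi_1\partial_tv_0-(V+\kappa-1)v_0,\qquad\|g\|\le C_\eps\|f\| .
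\]
The approximation $v\in E_\alpha$ of $v_0$ given by \eqref{approx} satisfies
\[
|v-v_0|_\eps^2=J(v)-J(v_0)\le C\sqrt\delta\,\|g\|^2 .
\]
By C\'ea's lemma, the Galerkin solution operator $\cR_\eps^E$ of $\mathfrak a_\eps$ on $E_\alpha$ satisfies $\|\cR_\eps-\cR^E_\eps\|\le C_\eps\delta^{1/4}$. Given $k\in\mathbb N$, choose first $\eps$ and then $\delta$. By \eqref{reg}, the operators $S^k_\alpha=\chi\cR_\eps^E\chi$ have rank at most some $N_k$, and
\begin{equation}\label{rank}
\|\cR-S_\alpha^k\|\le1/k\qquad\text{for all large }\alpha .
\end{equation}

We claim that $r(S^k_\alpha)$ converges as $\alpha\to\infty$. The dimension of $E_\alpha$ is eventually constant. Choose a definable basis $(e_i)$ whose Gram matrix for $|\cdot|_\eps$ lies between $\frac12$ and $2$. The nonzero eigenvalues of $S_\alpha^k$ are those of $\mathsf A^{-1}\mathsf B$, where
\[
\mathsf A_{ij}=\mathfrak a_\eps(e_j,e_i),\qquad\mathsf B_{ij}=\int\chi^2e_ie_j\,w_\alpha .
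\]
Approximate $V$, $\chi_1$ and $\chi^2$ uniformly by polynomials on $\overline\Omega\times[0,T]$. Then apply Corollary \ref{integ}(a) to the positive and negative parts of the integrands. This shows that every entry is a uniform limit of bounded definable functions of $\alpha$. By (O1), every entry converges as $\alpha\to\infty$. The limit of $\mathsf A$ is invertible by coercivity, and the claim follows.

\smallskip\noindent{\bf Step 5: conclusion.}
Let $\alpha_j\to\infty$. Identify each space $L^2(\Sigma,\rho)$ unitarily with $\ell^2$, in such a way that for every $k$ the ranges of $S^k_{\alpha_j}$ and of its adjoint lie in the first $2(N_1+\dots+N_k)$ coordinates.

Along a subsequence, $S^k_{\alpha_j}$ converges in norm to some $S^k$ for every $k$. By \eqref{rank}, $\cR$ converges in norm along this subsequence to a compact operator $\cR_\infty$, and $\|\cR_\infty-S^k\|\le1/k$. The spectral radius is continuous on the space of compact operators. Hence, along the subsequence,
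\begin{equation}\label{formula}
\lim_{j\to\infty}\frac1{\lambda(\alpha_j)+\kappa}=r(\cR_\infty)=\lim_{k\to\infty}r(S^k)=\lim_{k\to\infty}\lim_{\alpha\to\infty}r(S_\alpha^k).
\end{equation}
The right side does not depend on the sequence. Since $\lambda(\alpha)$ is bounded, it converges.\qed

\section{Verification of the hypothesis: proof of Theorem \ref{thm2}}\label{S7}

We use two published results. The first is the finiteness principle of Fefferman and Shvartsman \cite{FS}. Let $F$ map a metric space to the nonempty compact convex subsets of $\R^n$. If every set of at most $2^n$ points admits a $\Lambda$-Lipschitz selection of $F$, then $F$ has a $C(n)\Lambda$-Lipschitz selection.

The second is Puiseux's theorem with a parameter \cite{Paw}. Let $g(t,s)$ be subanalytic and bounded for $t$ in an interval and small $s>0$. On some subinterval, and for small $s$, either $g=0$ or $g=s^aG(t,s^{1/N})$, with $a\ge0$ and $G$ analytic and nonvanishing. In particular $|\partial_tg|\le C|g|$ and $s\partial_sg=(a+o(1))g$.

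\begin{proof}[Proof of part {\rm(b)}]
Put $f=m-c$. Call a vector $v$ \emph{admissible} at $(x,t)$ if $v\cdot\nu\ge0$ when $x\in\partial\Omega$, and $\partial_tf+v\cdot\nabla f\le0$ when $(x,t)\in W$. Let $\Lambda(t)\in[0,\infty]$ be the infimum of those $\Lambda$ such that any $2^n$ points $x_i\in\overline\Omega$ carry admissible vectors with $|v_i|\le\Lambda$ and $|v_i-v_j|\le\Lambda|x_i-x_j|$. The function $\Lambda(t)$ is subanalytic. By the finiteness principle and (O1), it suffices to show that it is not infinite on an interval.

Suppose that it is. Choose subanalytic points $x_i(t,s)$ for which the bound $1/s$ cannot be achieved. After shrinking the interval, we may assume for small $s$ that each $x_i$ stays in $\Omega$ or in $\partial\Omega$, and that $(x_i,t)$ stays in $W$ or outside $W$. We may also assume that Puiseux's theorem applies to $f(x_i,t)$ and to the coordinates of $x_i$ and $x_i-x_j$. Fix $t$, and put
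\[
v_i=\partial_tx_i\pm C_1s\,\partial_sx_i,
\]
with the sign $+$ if $f\le0$ on $W$ and $-$ otherwise. Then $|v_i|\le C$ and $|v_i-v_j|\le C|x_i-x_j|$. If $x_i\in\partial\Omega$, then $v_i$ is tangent to $\partial\Omega$.

Let $(x_i,t)\in W$. If $f(x_i,t)\to0$ as $s\to0$, then this function is zero or has exponent $a>0$. In both cases
\[
\partial_tf+v_i\cdot\nabla f=(\partial_t\pm C_1s\partial_s)\big[f(x_i(t,s),t)\big]\le0
\]
for large $C_1$ and small $s$. If $f(x_i,t)\not\to0$, then the limit point of $x_i$ is not critical. So there is a smooth field $X$ with $X\cdot\nu\le0$ and $X\cdot\nabla m>0$ at this point, whose support avoids the other limit points. Subtract a large multiple of $X(x_j)$ from every $v_j$. After finitely many such corrections all the $v_i$ are admissible, with bounds independent of $s$. This contradicts the choice of the $x_i$.
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
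In case (i), take $h=0$ and $\xi_t=-(D\Phi_t)^{-1}\partial_t\Phi_t$, which is tangent to $\partial\Omega$.

In case (ii), a partition of unity gives one transport field satisfying \eqref{transportj} for all $j$. It remains to construct $h$. Choose $k>0$ smaller than all the gaps $c_{j+1}(t)-c_j(t)$, and put $\gamma=k/5$. There is a periodic $C^1$ function $H(s,t)$ with
\[
H=c_j(t)-jk\quad\text{for }|s-c_j(t)|\le2\gamma,\qquad0\le\partial_sH\le\theta<1 .
\]
Indeed, between two consecutive levels $H$ has to rise by $c_{j+1}-c_j-k$ over a length $c_{j+1}-c_j-4\gamma$.

Let $d$ be the distance to $\partial\Omega$, and extend $\nu$ by $-\nabla d$ to a collar. Given $0<\eta<\gamma$, let $\beta$ be smooth and within $\eta$ of $(\partial_\nu m)^+$ on the collar. Choose a smooth $\omega(d)$, supported in the collar, with
\[
\omega(0)=0,\quad\omega'(0)=1,\quad-\eta\le\omega'\le1,\quad|\omega|(|\beta|+|\nabla\beta|)\le\eta .
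\]
Then $f=m+\beta\,\omega(d)$ satisfies $|f-m|\le\eta$ and $|\nabla f|\le|\nabla^\circ m|+C\eta$ on $\Sigma$.

Put $h=H(f,t)$. On $\{|m-c_j|<\gamma\}$ we have $h=c_j-jk$. Outside these sets $|\nabla^\circ m|$ has a positive lower bound, so $|\nabla h|\le\theta|\nabla f|<|\nabla^\circ m|$ there for small $\eta$. Thus (H) holds.

In case (iii), $M$ has finitely many critical values $M_j$, because it is constant on each component of its subanalytic critical set. We apply (ii) with $c_j=b(t)M_j$. We need
\[
\xi_t\cdot\nabla M\le-(b'/b)(M-M_j).
\]
Suppose that $M-M_j$ has one sign near a component. Apply (b) to $e^{\pm t}(M-M_j)$, choosing the sign so that this function increases in $t$. We obtain a Lipschitz field $X$ with $X\cdot\nu\ge0$ and $X\cdot\nabla M\le-|M-M_j|$ near the component. Take $\xi_t=|b'/b|\,X$.

In the weighted homogeneous case, the Euler field $X$ is tangent to the boundary and satisfies $X\cdot\nabla M=M-M_j$. Take $\xi_t=-(b'/b)X$. These local fields are joined by a partition of unity.
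\end{proof}

\appendix

\section{Proof of Lemma \ref{prim}}\label{AA}

We use two results of \cite{DMM}. First, every definable function is piecewise given by terms built from the operations of $\R_{\rm an}$, $\exp$ and $\log$. The second is the valuation inequality (see also \cite{vdD2}). Let a model of the theory of $\R_{\rm an}$ be generated over a submodel $\mathcal M$ by $r$ elements. Then its value group, for the natural valuation, has rational rank at most $r$ over that of $\mathcal M$.

By the compactness theorem it suffices to prove the following. Let $(p,s)$ lie in an elementary extension of $\R_{\rm an,exp}$, let $\mathcal M$ be the definable closure of $\R\cup\{p\}$, and suppose that $s\notin\mathcal M$. Then some $\mathcal M$-definable $F$ satisfies $|F'(s)-f(s)|\le\delta f(s)$. Indeed, finitely many such $F$ then serve all real $(p,s)$, except for boundedly many values of $s$ for each $p$.

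We identify $\mathcal M$-definable functions with their values at $s$. Write $x\asymp y$ if $x/y$ is finite and not infinitesimal, and $x\sim y$ if $x/y-1$ is infinitesimal. Call $x$ \emph{stationary} if $x\asymp c$ for some $c\in\mathcal M$. In that case $x\sim c'$ for some $c'\in\mathcal M$.

Suppose that no $F$ exists. Then $f>0$. Put $f_0=f$ and $t_0=s$, and define recursively
\[
t_{k+1}=\log|f_k|,\qquad h_k=t_k'/t_{k+1}',\qquad f_{k+1}=f_kh_k,\qquad\gamma_k=h_k'/t_k' .
\]
By induction,
\[
f=f_kt_k'=h_kf_k',\qquad f_{k+1}'=(1+\gamma_k)f .
\]
No $f_k$ is stationary, for otherwise a multiple of $t_k$ would serve as $F$. In particular $f_k'\ne0$, so the recursion is well defined. No $h_k$ is stationary, for otherwise a multiple of $f_k$ would serve.

If $\gamma_k$ is finite and $1+\gamma_k$ is not infinitesimal, a real multiple of $f_{k+1}$ serves. Suppose that $\gamma_k$ is infinite. Use $t_k$ as the coordinate on an $\mathcal M$-definable interval around $s$ on which $h_k\ne0$ and $|dh_k/dt_k|\ge1/\delta$. In the direction in which $|h_k|$ decreases, this interval ends at a finite value $t_*\in\mathcal M$ of $t_k$. Thus $|t_k-t_*|\le\delta|h_k|$. Then $F=f_k(t_k-t_*)$ serves, since $F'=f\,(1+(t_k-t_*)/h_k)$.

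Therefore $\gamma_k\sim-1$ for every $k$. It follows that
\[
h_k'/h_k=\gamma_kt_{k+1}'\sim-t_{k+1}',\qquad t_{k+2}'=(1+\gamma_k)t_{k+1}' .
\]
So each $h_{k+1}'/h_{k+1}$ is infinitesimal compared with $h_k'/h_k$.

Suppose that a product $g=\prod h_k^{n_k}$ with integer exponents, not all zero, is stationary. Let $n_j$ be the first nonzero exponent, so that $g'/g\sim n_jh_j'/h_j$. On some $\mathcal M$-definable interval around $s$, the function $\log|g|$ is monotone with finite oscillation, and $|h_j'/h_j|\le2|g'/g|$. Then $\log|h_j|$ has finite oscillation there, so $h_j$ is stationary. This is impossible. Hence the values of $h_0,h_1,\dots$ are rationally independent over the value group of $\mathcal M$.

On the other hand, write $f$ near $s$ as a term. Let $\mathcal K$ be the $\R_{\rm an}$-definable closure of $\mathcal M$, of $s$, and of the finitely many subterms of the form $\exp(\cdot)$ or $\log(\cdot)$. By the chain rule, the field $\mathcal K$ is closed under differentiation. It contains $f$, hence every $h_k$. This contradicts the valuation inequality.\qed

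\section{Proof of Lemma \ref{dec}}\label{AB}

If no finite set of matrices suffices, there is an ultrafilter on the set of tuples $(a_i,g_{ij})$ along which every fixed matrix fails. All limits below are taken along it. It is enough to find one basis of $\R^N$ that is asymptotically orthogonal for both forms.

Each form is a sum of squares of fixed linear functionals, with nonnegative coefficients. Group the nonzero coefficients of the first form $\mathsf a$ by order of magnitude, with sizes $\lambda_1\ll\lambda_2\ll\cdots$. Let $F_r$ be the common kernel of the functionals in the groups above $r$. On $F_r$, the form $\mathsf a/\lambda_r$ converges to a form $\mathsf a_r\ge0$ with kernel $F_{r-1}$. If $r<r'$, vectors in $F_r\setminus F_{r-1}$ and in $F_{r'}\setminus F_{r'-1}$ are asymptotically $\mathsf a$-orthogonal, since their inner product is $O(\lambda_r)$. In the same way the second form gives a flag $G_0\subset G_1\subset\cdots$ and limit forms $\mathsf g_s$, where $G_0$ is its kernel.

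Any two flags admit a common splitting $\R^N=\bigoplus V_{rs}$, with
\[
F_r\cap G_s=\bigoplus_{r'\le r,\ s'\le s}V_{r's'} .
\]
Correct each $v\in V_{rs}$ in two ways. Add a vector of $\bigoplus_{s'<s}V_{rs'}$ to make it $\mathsf a_r$-orthogonal to $F_r\cap G_{s-1}$. Add a vector of $\bigoplus_{r'<r}V_{r's}$ to make it $\mathsf g_s$-orthogonal to $F_{r-1}\cap G_s$. The first correction lies in the kernel of $\mathsf g_s$, and the second in the kernel of $\mathsf a_r$. So they do not interfere with each other.

The corrected spaces $V_{rs}$ are asymptotically orthogonal to one another for both forms. On each of them, diagonalize $\mathsf a_r$ and $\mathsf g_s$ simultaneously. The resulting basis is asymptotically orthogonal for both forms, which is a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang, M. Zhou, A counterexample for the principal eigenvalue of an elliptic operator with large advection, arXiv:2311.06475.
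\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, Comm. Math. Phys. 253 (2005), 451--480.
\bibitem{CC} R. S. Cantrell, C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.
\bibitem{CL} X. Chen, Y. Lou, Principal eigenvalue and eigenfunctions of an elliptic operator with large advection and its application to a competition model, Indiana Univ. Math. J. 57 (2008), 627--658.
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge Univ. Press, 1998.
\bibitem{vdD2} L. van den Dries, $T$-convexity and tame extensions II, J. Symbolic Logic 62 (1997), 14--34.
\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker, The elementary theory of restricted analytic fields with exponentiation, Ann. of Math. 140 (1994), 183--205.
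\bibitem{DM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.
\bibitem{FS} C. Fefferman, P. Shvartsman, Sharp finiteness principles for Lipschitz selections, Geom. Funct. Anal. 28 (2018), 1641--1705.
\bibitem{Hess} P. Hess, \emph{Periodic-Parabolic Boundary Value Problems and Positivity}, Longman, 1991.
\bibitem{KO} K. Kurdyka, P. Orro, Distance g\'eod\'esique sur un sous-analytique, Rev. Mat. Univ. Complut. Madrid 10 (1997), 173--182.
\bibitem{KLLOT} T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan, L. Trevisan, Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap, Proc. STOC 2013, 11--20.
\bibitem{Lar} M. Larsson, Langevin dynamics along the zero set of real-analytic potentials, arXiv:2608.09840.
\bibitem{LNV} D. Le Peutrec, F. Nier, C. Viterbo, Bar codes of persistent cohomology and Arrhenius law for $p$-forms, arXiv:2002.06949.
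\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng, M. Zhou, Asymptotics of the principal eigenvalue for a linear time-periodic parabolic operator I: Large advection, SIAM J. Math. Anal. 53 (2021); arXiv:2002.01330.
\bibitem{LLZ} S. Liu, Y. Lou, M. Zhou, Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions, arXiv:2405.09031.
\bibitem{Paw} W. Paw{\l}ucki, Le th\'eor\`eme de Puiseux pour une application sous-analytique, Bull. Polish Acad. Sci. Math. 32 (1984), 555--560.
\bibitem{PZhang} R. Peng, G. Zhang, Asymptotics of the principal eigenvalue of a linear elliptic operator with large advection, arXiv:2303.16399.
\bibitem{PZhao} R. Peng, X.-Q. Zhao, Effects of diffusion and advection on the principal eigenvalue of a periodic-parabolic problem with applications, Calc. Var. Partial Differential Equations 54 (2015), 1611--1642.
\bibitem{PZhou} R. Peng, M. Zhou, Effects of large degenerate advection and boundary conditions on the principal eigenvalue and its eigenfunction of a linear second order elliptic operator, Indiana Univ. Math. J. 67 (2018), 2523--2568.
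\bibitem{Ros} M. Rosenlicht, The rank of a Hardy field, Trans. Amer. Math. Soc. 280 (1983), 659--671.
\bibitem{VV} A. Valette, G. Valette, Uniform Poincar\'e inequality in o-minimal structures, arXiv:2111.05019.
\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
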